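\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator*{\finelim}{fine\,lim}
\DeclareMathOperator*{\fineliminf}{fine\,lim\,inf}
\DeclareMathOperator*{\finelimsup}{fine\,lim\,sup}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nfl}{N^{1,p}_{\textup{fine-loc}}}
\newcommand{\bp}{\partial_p}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\UUt}{\widetilde{\mathcal{U}}}
\newcommand{\pSubset}{\mathrel{\overset{p}{\Subset}}}
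\newcommand{\uP}{\overline{P}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\uR}{\overline{R}}
\newcommand{\uS}{\overline{S}}
\newcommand{\lP}{\underline{P}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\lS}{\underline{S}}

\begin{document}

\title{Perron solutions on finely open sets:\\
arbitrary boundary data and resolutivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Bj\"orn, Bj\"orn and Latvala introduced four upper Perron solutions for
$p$-energy minimizers on a bounded finely open set. They proved that for
bounded boundary data these are fine minimizers which agree quasieverywhere.
We show that, for arbitrary data, the four solutions agree and are finely
continuous at every point where the largest one is less than $\infty$, and we
obtain a fine version of the alternative ``$p$-harmonic or identically
$\pm\infty$''. They agree everywhere if the data are bounded on one side, and
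are finely $p$-harmonic if the data are bounded. Examples show that the
exceptional sets cannot be removed in general. We also prove that all bounded
finely continuous data are resolutive, and characterize the bounded data for
which the fine Dirichlet problem is solvable. The setting is a complete metric
space with a doubling measure and a $p$-Poincar\'e inequality, $1<p<\infty$.}

\section{Introduction}

Let $1<p<\infty$ and let $X$ be a complete metric space with a doubling
measure supporting a $p$-Poincar\'e inequality, for instance $\R^n$. We
consider the Dirichlet problem for $p$-energy minimizers on a bounded finely
open set $V\subset X$ with $C_p(X\setm V)>0$, where the data $f$ are given on
the fine boundary $\bp V$.

For this problem, Bj\"orn--Bj\"orn--Latvala~\cite{BBL} defined four upper
Perron solutions $\uP f$, $\uQ f$, $\uR f$ and $\uS f$, of which $\uS f$ is
the smallest and $\uR f$ the largest. Their Theorem~1.1 says that if $f$ is
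bounded, then these are fine minimizers which agree quasieverywhere (q.e.).
They also treat unbounded $f$ under assumptions on $\uQ f$. When $V$ is open,
they show that the four solutions agree everywhere for every $f$, and are
$p$-harmonic or identically $\pm\infty$ in each component
\cite[Proposition~9.1]{BBL}. Our main theorem shows how much of this remains
true on finely open sets.

\begin{thm}\label{thm-main}
Let $f:\bp V\to[-\infty,\infty]$ be arbitrary, $h=\uR f$ and
$V_f=\{x\in V:h(x)<\infty\}$. Either all four upper Perron solutions are
identically $\infty$, or $V_f$ is finely open, $C_p(V\setm V_f)=0$ and the
following hold.
\begin{enumerate}
\item $\uP f=\uQ f=\uR f=\uS f$ everywhere in $V_f$, and $h$ is finely
continuous there.
\item $h$ is finely $p$-harmonic in $\{x\in V:|h(x)|<M\}$ for every $M<\infty$.
\item $V$ is the disjoint union of two finely open sets $V'$ and $V''$ such
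that $h\equiv-\infty$ in $V'\cap V_f$ and $h$ is finite q.e.\ in $V''$.
Thus one of these alternatives holds in each fine component of $V$.
\item If $f$ is q.e.\ bounded from above, or q.e.\ bounded from below, then
\[
\uP f=\uQ f=\uR f=\uS f\quad\text{everywhere in }V.
\]
In the first case, $V_f=V$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-bdd}
If $f$ is bounded, then the four upper Perron solutions are one and the same
finely $p$-harmonic function in $V$. So are the four lower ones, and
$\lP f\le\uP f$ everywhere in $V$.
\end{cor}

The restrictions left in Theorem~\ref{thm-main} are needed. For data unbounded
on both sides, any two of the four solutions can differ at a point of
$V\setm V_f$ (Examples~\ref{ex-odd} and~\ref{ex-tree}), and even
$\lP f\le\uP f$ can fail. For $f\le0$, the solution can be finite q.e.\
without being a fine minimizer in all of $V$ (Example~\ref{ex-energy}). For
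$f\ge0$, it can be $\infty$ at one point and $0$ at all others
(Example~\ref{ex-jump}). The last two examples give negative answers to the
questions raised in~\cite{BBL} after Corollary~7.2 and at the end of
Section~5, respectively.

Our second theorem concerns resolutivity. In~\cite[Theorem~1.2]{BBL} this was
obtained for Sobolev data and for uniformly continuous data. The cases of
continuous and of finely continuous data were left as questions, also for
open $V$; see the discussion after~\cite[Theorem~8.4]{BBL}.

\begin{thm}\label{thm-res}
Let $f:\bp V\to\R$ be bounded. There is a bounded finely $p$-harmonic function
$h$ in $V$ such that
\begin{equation}\label{eq-bv}
\finelim_{V\ni y\to z}h(y)=f(z)
\end{equation}
for q.e.\ $z\in\bp V$, if and only if $f$ is finely continuous at q.e.\ point
of $\bp V$. In this case $h$ is unique, and all eight upper and lower Perron
solutions equal $h$ everywhere in $V$. Moreover, \eqref{eq-bv} holds at every
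$z\in\bp V$ at which $f$ is finely continuous and $X\setm V$ is not thin.
\end{thm}

Unbounded continuous data need not be resolutive, by Example~\ref{ex-energy}.

The linear fine Dirichlet problem goes back to Fuglede~\cite{Fug}, see also
Luke\v{s}--Mal\'y--Zaj\'\i\v{c}ek~\cite{LMZ}. In the nonlinear case, fine
continuity of solutions with continuous Sobolev data is due to
Kilpel\"ainen--Mal\'y~\cite{KM92} in $\R^n$ and to
Bj\"orn--Bj\"orn--Latvala~\cite{BBLdir} in metric spaces. A pointwise
comparison principle for $p=n$ was obtained by Latvala~\cite{Lat}.

We use two tools. The first is a convergence theorem which holds at a
prescribed point (Theorem~\ref{thm-conv}) and replaces Harnack's principle.
Its proof is based on the iteration technique of
Kilpel\"ainen--Mal\'y~\cite{KM94}. For open sets in $\R^n$, an upper bound of
the type~\eqref{eq-est} at irregular boundary points was proved by
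Mal\'y~\cite{Maly}, and the idea of absorbing the complement into a cutoff
function comes from there. The second tool is a comparison principle which
does not require finite energy (Theorem~\ref{thm-comp}). It uses a convex
change of the unknown, a familiar device in uniqueness proofs, see e.g.\
Barles--Murat~\cite{BM}.

Section~\ref{sect-prelim} lists the known results that we need. The
convergence theorem is proved in Section~\ref{sect-conv},
Theorem~\ref{thm-main} in Section~\ref{sect-perron} and Theorem~\ref{thm-res}
in Section~\ref{sect-res}. The examples are in Section~\ref{sect-ex}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{From now on, $X$ and $V\ne\varnothing$ are as in the introduction, $\mu$
is the measure and $\lambda\ge1$ is the dilation constant in the Poincar\'e
inequality. The letters $U$ and $W$ denote finely open sets.}

\medskip

We follow the notation of~\cite{BBL} and~\cite{BBbook}. Thus $\Np$ is the
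Newtonian space, $g_u$ the minimal $p$-weak upper gradient, $C_p$ the Sobolev
capacity and $\capp_p$ the variational capacity. The space $\Np_0(E)$ consists
of the functions in $\Np(X)$ vanishing outside $E$. Positive constants are
denoted by $c$ and $C$.

For a ball $B=B(x,r)$ with $r<\frac18\diam X$, put
\[
\gamma(E,B)=\frac{r^p\capp_p(E\cap B,2B)}{\mu(B)}.
\]
In the usual discrete form of the Wiener condition, $E$ is \emph{thin} at $x$
if $\sum_{k}\gamma(E,\sigma^{-k}B)^{1/(p-1)}<\infty$. This does not depend on
$r$ or $\sigma>1$. A set is \emph{finely open} if its complement is thin at
each point of the set. By the Sobolev inequality \cite[Theorem~5.51]{BBbook},
there is $\kappa>1$ such that
\begin{equation}\label{eq-meas}
\frac{\mu(E\cap B)}{\mu(B)}\le C\gamma(E,B)^\kappa
\end{equation}
for measurable $E$. In particular, thinness implies measure density zero.

We write $W\pSubset U$ if $W\Subset U$ and some $\eta\in\Np_0(U)$ equals $1$
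on $W$. Then $u\in\Nfl(U)$ means that $u\in\Np(W)$ for all $W\pSubset U$. Such
a function is a \emph{fine superminimizer} if
$\int_Wg_u^p\,d\mu\le\int_Wg_{u+\varphi}^p\,d\mu$ whenever $W\pSubset U$ and
$0\le\varphi\in\Np_0(W)$. For \emph{fine subminimizers} one takes
$\varphi\le0$, and for \emph{fine minimizers} all $\varphi$. Finely continuous
fine minimizers are called \emph{finely $p$-harmonic}.

Fine limits are taken over punctured fine neighbourhoods. The regularizations
of a function $u$ on $U$ are
\[
u_*(x)=\sup\{a:u\ge a\text{ q.e.\ in a fine neighbourhood of }x\}
\quad\text{and}\quad u^*=-(-u)_*.
\]
They are finely lower and upper semicontinuous, respectively. Neither they nor
fine limits are affected by changes of $u$ on sets of capacity zero.

The following facts can be found in \cite[Sections~3 and~4]{BBL} and
\cite[Section~3]{BBLdir}, unless another reference is given.

\begin{itemize}
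\item[(F1)] A set $E$ is \emph{quasiopen} if there are open sets $G$ of
arbitrarily small capacity with $E\cup G$ open. Equivalently, $E$ differs from
its fine interior by a set of capacity zero, or $E=\{\xi>0\}$ for some
$0\le\xi\in\Np(X)$. Such sets are measurable and have relatively open
preimages under $p$-almost every curve. Any union of finely open sets is
covered, up to capacity zero, by countably many of them.

\item[(F2)] A point $x\in E$ lies in the fine interior of $E$ if and only if
$X\setm E$ is thin at $x$. Every set is nonthin at q.e.\ one of its own points
\cite[Corollary~1.3]{BBLcar}.

\item[(F3)] Each point of $U$ lies in some $W\pSubset U$. Functions in
$\Nfl(U)$ are quasicontinuous, and are finite and finely continuous q.e.
Restricting $u$ to a finely open subset does not change $g_u$. A function
$u\in\Np(U)$ belongs to $\Np_0(U)$ if and only if it has fine limit $0$ q.e.\
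on $\bp U$. In particular this holds if $|u|\le\eta\in\Np_0(U)$.

\item[(F4)] Let $U$ be bounded with $C_p(X\setm U)>0$, and $F\in\Np(U)$. If
\[
\K_{\psi,F}(U)=\{v\in F+\Np_0(U):v\ge\psi\text{ q.e.}\}\ne\varnothing,
\]
then this class contains a q.e.-unique function of least $p$-energy, the
\emph{solution} of the obstacle problem. It is a fine superminimizer and is
nondecreasing in $(\psi,F)$. Each fine superminimizer $u\in\Np(U)$ solves the
$\K_{u,u}(U)$-problem. If $F_j$ decreases and $F_j\to F$ in $\Np(U)$, then the
solutions for $\K_{F_j,F_j}(U)$ decrease q.e.\ to the solution for
$\K_{F,F}(U)$.

\item[(F5)] The minimum of two fine superminimizers is a fine superminimizer.
A monotone limit of fine (super)minimizers in $U$ is a fine (super)minimizer
if it is bounded or lies in $\Nfl(U)$. A bounded fine superminimizer in $U$
belongs to $\Np(W)$ whenever $W$ is bounded and some $\eta\in\Np_0(U)$ equals
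$1$ on $W$. See \cite[Theorem~1.1, Corollary~1.2 and Lemma~5.1]{BBLconv}.

\item[(F6)] If $u,v\in\Np(V)$ are a fine superminimizer and a fine
subminimizer with $\fineliminf u\ge\finelimsup v$ q.e.\ on $\bp V$, then
$u\ge v$ q.e.\ \cite[Theorem~6.2]{BBL}.
\end{itemize}

The class $\UU_f$ consists of the fine superminimizers $u\in\Np(V)$ with
\begin{equation}\label{eq-upper}
\fineliminf_{V\ni y\to z}u(y)\ge f(z)
\end{equation}
for all $z\in\bp V$. For $\UUt_f$ this is only required q.e. The upper Perron
solutions are
\[
\uP f=\inf_{u\in\UU_f}u_*,\quad \uR f=\inf_{u\in\UU_f}u^*,\quad
\uS f=\inf_{u\in\UUt_f}u_*,\quad \uQ f=\inf_{u\in\UUt_f}u^*,
\]
and the lower ones are $\lP f=-\uP(-f)$, etc. Clearly, $\uP f$ and $\uQ f$ lie
between $\uS f$ and $\uR f$, and $\uR f$ is finely upper semicontinuous. We
need three further results from~\cite{BBL}.

\begin{itemize}
\item[(P1)] $\lS f\le\uQ f$ and $(\uR f)_*\le\uS f$ everywhere in $V$
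(Theorems~6.1 and~6.4).

\item[(P2)] Each $u\in\UUt_f$ is q.e.\ a decreasing limit of lower bounded
functions in $\UU_f$. If $\UU_f\ne\varnothing$, then some sequence in $\UU_f$
decreases q.e.\ to $\uR f$ (Lemmas~6.3 and~5.2).

\item[(P3)] If $F\in\Np(V)$ has fine limit $f$ q.e.\ on $\bp V$ and $h$ solves
the $\K_{-\infty,F}(V)$-problem, then $\uS f=h_*$ and $\uQ f=h^*$ everywhere
in $V$ (Proposition~8.1).
\end{itemize}

\section{A pointwise convergence theorem}\label{sect-conv}

The goal of this section is the following result. Note that $x$ may have
capacity zero.

\begin{thm}\label{thm-conv}
Let $v_j$ be fine subminimizers in $U$ which decrease q.e.\ to $v$. If
$x\in U$ and $v_1^*(x)<\infty$, then
\[
v_*(x)=v^*(x)=\lim_{j\to\infty}v_j^*(x).
\]
In particular, a fine superminimizer $u$ satisfies $u_*(x)=u^*(x)$ whenever
$u_*(x)>-\infty$.
\end{thm}

The statement is local, so \emph{in this section we assume that $U$ is bounded
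and $C_p(X\setm U)>0$.} We start with a substitute for the differential
inequality.

\begin{lem}\label{lem-var}
Let $v,v_1,\dots,v_m\in\Np(U)$ be bounded, with $v$ a fine subminimizer. Let
$\Phi\in C^1(\R^{1+m})$ and assume that
$0\le\varphi:=\Phi(v,v_1,\dots,v_m)\in\Np_0(U)$. Then
\[
\int_U\partial_0\Phi\,g_v^p\,d\mu
\le\sum_{i=1}^m\int_U|\partial_i\Phi|\,g_v^{p-1}g_{v_i}\,d\mu,
\]
where the derivatives are evaluated at $(v,v_1,\dots,v_m)$. In particular,
\begin{equation}\label{eq-var}
\int_U\phi'(v)g_v^p\eta\,d\mu\le\int_U\phi(v)g_v^{p-1}g_\eta\,d\mu
\end{equation}
if $\phi\ge0$ is Lipschitz and piecewise $C^1$, and $0\le\eta\in\Np_0(U)$ is
bounded.
\end{lem}

\begin{proof}
For small $t>0$, the chain rule along $p$-almost every curve gives
\[
g_{v-t\varphi}\le G_t:=(1-t\partial_0\Phi)g_v+t\sum_{i=1}^m|\partial_i\Phi|g_{v_i}.
\]
By (F4), $\int_Ug_v^p\,d\mu\le\int_UG_t^p\,d\mu$, and we differentiate at
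$t=0$. For \eqref{eq-var}, take $\varphi=\phi(v)\eta$ with $\phi$ mollified.
One can pass to the limit since $g_v=0$ a.e.\ on each level set of $v$.
\end{proof}

Fix $\sigma=8\lambda$ and $q$ with $p-1<q<\kappa(p-1)$, and put
\[
\|w\|_B=\biggl(\frac1{\mu(B)}\int_B|w|^q\,d\mu\biggr)^{1/q}.
\]
Since $q<1$ is possible, we only use the triangle inequality up to a constant.

\emph{In the next two results, $v:X\to[0,1]$ is measurable, $v|_U\in\Np(U)$ is
a fine subminimizer, and $B=B(x,r)$ with $r<\frac18\diam X$.} The constants do
not depend on $v$, $U$ or $B$.

\begin{lem}\label{lem-scale}
Let $B'=\sigma^{-1}B$, $0\le l\le1$ and $d>0$, with
$d^{p-1}\ge\gamma(X\setm U,B)$.
\begin{enumerate}
\item If $\|v-l\|_B\le d$, then $\gamma(\{|v-l|>t\},B')\le C(d/t)^{p-1}$ for
all $t>0$.
\item If $\|(v-l)_+\|_B\le d$, then $\gamma(\{v>l+t\},B')\le C(d/t)^{p-1}$ for
all $t>0$. Moreover, $z=\log(1+(l-v)_+/d)$ and its mean $z_{B'}$ satisfy
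\[
\int_{B'}|z-z_{B'}|\,d\mu\le C\mu(B').
\]
\end{enumerate}
\end{lem}

\begin{proof}
Rescale the metric and the measure so that $r=\mu(B)=1$, and set $g_v=0$
outside $U$. By the choice of $d$ and the Sobolev inequality, there is
$\psi\in\Np_0(2B)$ with $0\le\psi\le1$, $\psi=1$ on $B\setm U$ and
\[
\int(\psi^p+g_\psi^p)\,d\mu\le Cd^{p-1}.
\]
Let $\theta=\min\{1,(2-3\psi)_+\}$ and $A=\{\frac13<\psi<\frac23\}$. Then
$\theta=0$ on $B\setm U$, $1-\theta\le3\psi$ and $g_\theta\le3g_\psi\chi_A$.
Take $C$-Lipschitz functions with
$\chi_{B/4}\le\zeta\le\chi_{B/2}\le\zeta_0\le\chi_B$.

Using \eqref{eq-var} with $\phi(s)=s_+$ and $\eta^p$ in place of $\eta$, we get
$\int g_v^p\eta^p\,d\mu\le C\int g_\eta^p\,d\mu$. The choice
$\eta=\zeta_0\psi(1-\psi)$ gives $\int_{A\cap B/2}g_v^p\,d\mu\le Cd^{p-1}$, so
by H\"older's inequality,
\[
\int_{B/2}g_v^{p-1}g_\theta\,d\mu\le Cd^{p-1}.
\]
Put $w=(v-l)/d$. For $0\le\phi\le C$, inequality \eqref{eq-var} for $w$ with
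$\eta=\zeta^p\theta$ now yields
\begin{equation}\label{eq-test}
\int\phi'(w)g_w^p\zeta^p\theta\,d\mu
\le C\int\phi(w)g_w^{p-1}\zeta^{p-1}\theta\,d\mu+C.
\end{equation}

(a) First take the bounded function
$\phi(s)=\int_{-\infty}^s(1+|\tau|)^{-q/(p-1)}\,d\tau$. By H\"older's
inequality and \eqref{eq-test}, the finite quantity
$I=\int g_w^{p-1}\zeta^{p-1}\theta\,d\mu$ satisfies
\[
I\le\biggl(\int\phi'(w)g_w^p\zeta^p\theta\,d\mu\biggr)^{1-1/p}
\biggl(\int_B(1+|w|)^q\,d\mu\biggr)^{1/p}\le C(I+1)^{1-1/p}.
\]
Hence $I\le C$. We may assume that $t<1$. Let $T=t/d$. Then \eqref{eq-test}
with $\phi(s)=\min\{(1+s/T)_+,2\}$ gives
$\int_{\{|w|<T\}}g_w^p\zeta^p\theta\,d\mu\le CT$. The function
\[
\xi=\theta\min\{|w|/T,1\}+1-\theta
\]
belongs to $\Np(B/4)$ by (F3), and equals $1$ where $|v-l|>t$. Since
$\min\{|w|/T,1\}^p\le(|w|/T)^{p-1}$ and $\int_B|w|^{p-1}\,d\mu\le1$, we have
\[
\int_{B/4}(\xi^p+g_\xi^p)\,d\mu\le CT^{1-p}+Cd^{p-1}\le C(d/t)^{p-1}.
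\]
Multiplying $\xi$ by a Lipschitz cutoff between $B'$ and $2B'$ proves (a).

(b) Apply (a) and its proof to $\max\{v,l\}$. This gives the first claim, as
well as $\int_{\{w>0\}}g_w^{p-1}\zeta^{p-1}\theta\,d\mu\le C$. Thus
\eqref{eq-test} with $\phi(s)=(1+s_-)^{1-p}$ shows that
\[
(p-1)\int g_z^p\zeta^p\theta\,d\mu\le C\int g_z^{p-1}\zeta^{p-1}\theta\,d\mu+C,
\]
whence $\int g_z^p\zeta^p\theta\,d\mu\le C$. Also
$z^p\le\log^p(1+1/d)\le Cd^{1-p}$, so that
\[
\int_{B/4}g_{z\theta}^p\,d\mu\le C\quad\text{and}\quad
\int_B(z-z\theta)^p\,d\mu\le C.
\]
It remains to apply the Poincar\'e inequality on $B'$ to
$\zeta z\theta\in\Np(X)$.
\end{proof}

\begin{prop}\label{prop-est}
If $x\in U$, then $v$ has a fine limit at $x$, and
\begin{equation}\label{eq-est}
\finelim_{y\to x}v(y)\le C\|v\|_B
+C\sum_{k=0}^\infty\gamma(X\setm U,\sigma^{-k}B)^{1/(p-1)}.
\end{equation}
\end{prop}

\begin{proof}
Let $B_k=\sigma^{-k}B$, $\|\cdot\|_k=\|\cdot\|_{B_k}$ and
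$m_k(E)=\mu(E\cap B_k)/\mu(B_k)$. Let
$\omega_k>\gamma(X\setm U,B_k)^{1/(p-1)}$ be any summable sequence.

\emph{Step 1. A candidate for the limit.}
If $0\le l\le1$ and $d=\|(v-l)_+\|_k+\omega_k$, then
Lemma~\ref{lem-scale}\,(b) and \eqref{eq-meas} give
\[
\|(v-l-\tfrac14Kd)_+\|_{k+1}^q
\le C\int_0^\infty s^{q-1}\Bigl(\frac d{s+Kd/4}\Bigr)^{\kappa(p-1)}ds
=CK^{q-\kappa(p-1)}d^q.
\]
Fix $K\ge1$ so large that the right-hand side is at most $(d/2)^q$. Define
\[
\Lambda_k=\min_{l\ge0}\bigl(l+K\|(v-l)_+\|_k\bigr)\in[0,1].
\]
Let the minimum be attained at $l_k\in[0,1]$, and put
$d_k=\|(v-l_k)_+\|_k+\omega_k$. Testing with $l=l_k+\frac14Kd_k$ gives
\[
\Lambda_{k+1}\le l_k+\tfrac34Kd_k=\Lambda_k+K\omega_k-\tfrac14Kd_k.
\]
As $\Lambda_k\ge0$, both $\sum d_k$ and $\sum|\Lambda_{k+1}-\Lambda_k|$
converge, and
\begin{equation}\label{eq-Lambda}
\Lambda:=\lim_{k\to\infty}\Lambda_k\le K\|v\|_0+K\sum_{k=0}^\infty\omega_k.
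\end{equation}
Since $0\le\Lambda_k-l_k\le Kd_k$, we have $l_k\to\Lambda$, and the sequences
$|l_{k+1}-l_k|$ and $\delta_k:=d_k+|\Lambda_{k+1}-l_k|$ are summable.

\emph{Step 2. The function $v$ is close to $l_k$ in most of $B_{k+1}$.}
For $N>0$, let $a=m_{k+1}(\{v>l_k-N\delta_k\})$. If $N\delta_k>l_k$, then
$a=1$. Otherwise we can test $\Lambda_{k+1}$ with $l=l_k-N\delta_k$ and get
\[
l_k-\delta_k\le\Lambda_{k+1}\le l_k-N\delta_k+C_1(N\delta_ka^{1/q}+\delta_k),
\]
with $C_1\ge1$ independent of $N$. Taking $N=2(1+C_1)$, we find in both cases
that $a\ge(2C_1)^{-q}$.

Now use Lemma~\ref{lem-scale}\,(b) with $l=l_k$ and $d=\delta_k$. The function
$z$ is at most $\log(1+N)$ on a fixed proportion of $B_{k+1}$, and hence
$z_{B_{k+1}}\le C$. Chebyshev's inequality for $z$ and for $(v-l_k)_+$ shows
that
\begin{equation}\label{eq-most}
m_{k+1}(\{|v-l_k|>T\delta_k\})\le\frac C{\log T}\quad\text{for }T\ge2.
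\end{equation}

\emph{Step 3. The fine limit is $\Lambda$.}
Let $D_k=\|v-l_k\|_k+\omega_k$ and fix $q<q'<\kappa(p-1)$. By
Lemma~\ref{lem-scale}\,(a) and \eqref{eq-meas},
$\int|v-l_k|^{q'}\,dm_{k+1}\le CD_k^{q'}$. Together with \eqref{eq-most} and
H\"older's inequality, this gives
\[
\|v-l_k\|_{k+1}^q\le(T\delta_k)^q+CD_k^q(\log T)^{q/q'-1}.
\]
Fixing $T$ large enough, we obtain
\[
D_{k+1}\le\tfrac12D_k+C(\delta_k+|l_{k+1}-l_k|)+\omega_{k+1},
\]
and thus $\sum D_k<\infty$. For $t>0$ and all large $k$,
Lemma~\ref{lem-scale}\,(a) gives
\[
\gamma(\{|v-\Lambda|>2t\},B_{k+1})^{1/(p-1)}\le CD_k/t.
\]
So $\{|v-\Lambda|>2t\}$ is thin at $x$, and by (F2) the fine limit is
$\Lambda$. Finally, \eqref{eq-est} follows from \eqref{eq-Lambda} by taking
the infimum over the sequences $\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
After shrinking $U$, we may assume that $v_1$ is q.e.\ bounded from above.
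Regularization commutes with truncation, so it is enough to consider
$\max\{v_j,-m\}$ for each fixed $m$. We may therefore assume that
$0\le v\le v_j\le1$. By (F5), $v$ is a fine subminimizer, and after shrinking
$U$ again we have $v,v_j\in\Np(U)$. Extend these functions by zero.

If $C_p(\{x\})>0$, then they are all finely continuous at $x$ and
$v_j(x)\to v(x)$, so we are done. Otherwise, Proposition~\ref{prop-est} shows
that $v_*(x)=v^*(x)=:a$. Apply \eqref{eq-est} to $(v_j-a)_+$ in the ball
$\sigma^{-i}B$ and let $j\to\infty$. By dominated convergence,
\[
0\le\lim_{j\to\infty}v_j^*(x)-a\le C\|(v-a)_+\|_{\sigma^{-i}B}
+C\sum_{k=i}^\infty\gamma(X\setm U,\sigma^{-k}B)^{1/(p-1)}.
\]
The right-hand side tends to $0$ as $i\to\infty$, since $X\setm U$ and the
sets $\{v>a+t\}$, $t>0$, are thin at $x$.
\end{proof}

\section{Perron solutions with arbitrary boundary data}\label{sect-perron}

To apply Theorem~\ref{thm-conv} we need a Poisson modification which stays
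within the upper class. For a fine superminimizer $u\in\Np(V)$ and
$W\subset V$, let $u^W$ solve the $\K_{\psi,u}(V)$-problem with $\psi=u$ in
$V\setm W$ and $\psi=-\infty$ in $W$.

\begin{lem}\label{lem-Poisson}
The function $u^W$ is a fine superminimizer in $V$ and a fine minimizer in
$W$, and its energy is at most that of $u$. Up to sets of capacity zero, the
map $u\mapsto u^W$ preserves order, $(u^W)^W=u^W\le u$, and $u^W=u$ in
$V\setm W$. This map preserves $\UUt_f$, and also $\UU_f$ if $W\Subset V$.
\end{lem}

\begin{proof}
The functions $u$ and $u^W+\varphi$, $\varphi\in\Np_0(W)$, compete in the
obstacle problem. Together with (F4), this proves the first sentence.
Monotonicity and $u^W\le u$ also follow from (F4). Hence $u^W=u$ q.e.\ outside
$W$, and $u$ and $u^W$ give rise to the same obstacle problem.

As $u^W-u\in\Np_0(V)$, the class $\UUt_f$ is preserved by (F3). If
$W\Subset V$, then every point of $\bp V$ has a neighbourhood disjoint from
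$W$, so \eqref{eq-upper} is preserved at each point.
\end{proof}

The next lemma removes the exceptional boundary set in the definition of
$\UUt_f$ while keeping control at one given point. The lower bound on $u$ is
essential, see Example~\ref{ex-tree}.

\begin{lem}\label{lem-lift}
If $0\le u\in\UUt_f$, $x\in V$ and $u^*(x)<\infty$, then $\uR f(x)<\infty$.
\end{lem}

\begin{proof}
Let $Z$ be the set where \eqref{eq-upper} fails. Since $C_p$ is an outer
capacity \cite[Theorem~5.31]{BBbook}, there is a decreasing sequence
$\psi_j\to0$ in $\Np(X)$ such that $0\le\psi_j\le1$ and each $\psi_j$ equals
$1$ in a neighbourhood of $Z$. Fix $W\Subset V$ containing $x$, and a real
number $a>u^*(x)$.

Starting with $u_0=u^W\ge0$, we construct an increasing sequence of fine
superminimizers $u_k=u_k^W\in\Np(V)$ and open sets $G_k\supset Z$ such that
\begin{gather*}
u_k^*(x)<a,\qquad u_k\ge u_{k-1}+1\quad\text{q.e.\ in }V\cap G_k,\\
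\|u_k-u_{k-1}\|_{L^p(V)}\le2^{-k},\qquad
\|g_{u_k}\|_{L^p(V)}\le\|g_{u_{k-1}}\|_{L^p(V)}+2^{-k}.
\end{gather*}
Given $u_{k-1}$, let $w_j$ solve the $\K_{F_j,F_j}(V)$-problem with
$F_j=u_{k-1}+\psi_j$. By (F4) and Lemma~\ref{lem-Poisson},
\[
u_{k-1}\le w_j^W\le w_j\le u_{k-1}+1\quad\text{q.e.},
\]
and $w_j^W$ decreases q.e.\ to $u_{k-1}$. Theorem~\ref{thm-conv}, applied in
$W$, gives $(w_j^W)^*(x)\to u_{k-1}^*(x)<a$. Moreover, $w_j^W\ge F_j$ q.e.\
outside $W$, and its energy is at most that of $F_j$. So $u_k=w_j^W$ has the
required properties when $j$ is large.

The sequence $u_k$ is bounded in $\Np(V)$. Its limit $\hat u$ therefore
belongs to $\Np(V)$ by \cite[Corollary~6.3]{BBbook}, and is a fine
superminimizer by (F5). We have $\hat u\ge u$ q.e.\ outside $W$, and
$\hat u\ge k$ q.e.\ in $V\cap G_1\cap\dots\cap G_k$. Hence $\hat u\in\UU_f$.
Finally, Theorem~\ref{thm-conv} for $-u_k\le0$ shows that
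$\hat u^*(x)=\lim_k(u_k)_*(x)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\UUt_f=\varnothing$, then all four solutions are identically $\infty$.
Otherwise (P2) provides $u_j\in\UU_f$ decreasing q.e.\ to $h$. Since $h$ is
finely upper semicontinuous and $u_1$ is finite q.e., $V_f$ is finely open and
$C_p(V\setm V_f)=0$.

(a) Let $x\in V_f$. Taking minima with a suitable member of $\UU_f$, we may
assume that $u_1^*(x)<\infty$. Choose $W\Subset V$ containing $x$. Then
$u_j^W\in\UU_f$, so $h\le u_j^W\le u_j$ q.e. Thus $u_j^W$ are fine minimizers
in $W$ which decrease q.e.\ to $h$. By Theorem~\ref{thm-conv} and (P1),
\[
h(x)\le\lim_{j\to\infty}(u_j^W)^*(x)=h^*(x)=h_*(x)\le\uS f(x)\le h(x).
\]
Hence $\uS f=\uR f=h_*=h^*$ in $V_f$, which proves (a).

(b) The fine minimizers $u_j^V\in\UUt_f$ satisfy $\uQ f\le u_j^V\le u_j$ q.e.
By (a), they decrease q.e.\ to $h$. Now apply (F5) in the finely open set
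$\{|h|<M\}$.

(c) Let $E=\{h=-\infty\}$ and $M\in\R$. Applying (F5) to truncations of
$u_j^V$, we see that $\max\{(h-M)/m,-1\}$ is a fine subminimizer in $\{h<M\}$.
As $m\to\infty$, these functions increase to $-\chi_E$ there. So, by (F5)
again, every point of $V_f$ lies in some $W$ with $\chi_E\in\Np(W)$.

By (F1), countably many such sets $W$ cover $V$ up to a set of capacity zero.
Now $p$-almost every curve avoids that set and has relatively open preimages
of these sets $W$. It follows that $\chi_E$ is continuous, and hence constant,
along $p$-almost every curve in $V$. Thus $\chi_E\in\Np(V)$ has zero energy
and is a fine minimizer.

By Theorem~\ref{thm-conv}, $(\chi_E)^*$ is finely continuous. It only takes
the values $0$ and $1$, and equals $\chi_E$ q.e. Let $V'=\{(\chi_E)^*=1\}$ and
$V''=V\setm V'$. Then $h$ is finite q.e.\ in $V''$. Also $h=-\infty$ q.e.\ in
$V'$, and hence everywhere in $V'\cap V_f$ by (a).

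(d) If $f$ is q.e.\ bounded from above, then Lemma~\ref{lem-lift} with a
constant $u$ shows that $V_f=V$, and (a) applies.

In the other case we may assume that $f\ge0$ q.e. By (F6), each $u\in\UUt_f$
is q.e.\ nonnegative, so $u_*=u^*$ by Theorem~\ref{thm-conv}. If
$\uS f(x)<\infty$, then Lemma~\ref{lem-lift} therefore shows that $x\in V_f$,
and (a) applies. If $\uS f(x)=\infty$, then all four solutions equal $\infty$
at $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bdd}]
By the definitions and (F6), $\inf f\le\uR f\le\sup f$. Apply
Theorem~\ref{thm-main} to $f$ and $-f$, and use (P1).
\end{proof}

\section{Resolutivity of finely continuous boundary values}\label{sect-res}

Perron solutions often have infinite energy, and then (F6) cannot be used to
compare them. We need the following result instead.

\begin{thm}[Comparison principle]\label{thm-comp}
Let $u$ be a fine superminimizer in $V$ bounded from below, and $v$ a fine
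subminimizer in $V$ bounded from above. If
\[
\fineliminf_{V\ni y\to z}(u(y)-v(y))\ge0\quad\text{for q.e.\ }z\in\bp V,
\]
then $u\ge v$ q.e.\ in $V$.
\end{thm}

\begin{proof}
We may assume that $u\ge-1$ and $v\le1$. Then $v_1=\max\{v,-1\}$ and
$v_2=\max\{-u,-1\}$ are fine subminimizers with values in $[-1,1]$, and
$(v_1+v_2)_+=(v-u)_+$. By Theorem~\ref{thm-conv}, we may assume that they are
finely continuous. Fix $0<\delta<\frac14$ and put
\[
a(s)=s+\delta s^2,\qquad w=(a(v_1)+a(v_2)-3\delta)_+.
\]
Note that $\frac12\le a'\le\frac32$ on $[-1,1]$. It suffices to show that
$w=0$ a.e. Indeed, then $w\equiv0$ by fine continuity, so
$v_1+v_2\le3\delta$, and we let $\delta\to0$.

We first localize to a set where the energy is finite. Let $A$ be the fine
closure of $\{w>0\}$. Since $v_1+v_2>\delta$ where $w>0$, the boundary
assumption gives $C_p(A\setm V)=0$. Write $V=\{\xi>0\}$ with
$0\le\xi\in\Np(X)$, and let $\eps>0$. By (F1) and (F3), there is an open set
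$G\supset A\setm V$ with $C_p(G)<\eps$ such that $A\setm G$ is compact and
$\xi|_{X\setm G}$ is continuous. Hence $\xi>b$ on $A\setm G$ for some $b>0$.
Let $U$ be the fine interior of $\{\xi>b\}$. Then $v_1,v_2\in\Np(U)$ by (F5).

Choose $\psi$ with $\chi_G\le\psi\le1$ and $\|\psi\|_{\Np(X)}^p<\eps$, and let
$\eta=1-\psi$. Quasievery point outside $U$ lies in the finely open set
$G\cup(X\setm A)$, in which $\eta w$ vanishes. So $\eta w\in\Np_0(U)$ by (F3),
and $\eta w=0$ q.e.\ in $V\setm U$.

Now apply Lemma~\ref{lem-var} to $v_1$ with
$\varphi=a'(v_1)^{p-1}w^2\eta^p$, regarded as a function of $(v_1,v_2,\eta)$.
With $H_i=a'(v_i)g_{v_i}$, it gives
\[
c\delta\int_Uw^2\eta^pH_1^p\,d\mu+2\int_Uw\eta^pH_1^{p-1}(H_1-H_2)\,d\mu
\le p\int_Uw^2\eta^{p-1}H_1^{p-1}g_\psi\,d\mu.
\]
Add the same inequality with the indices interchanged. The middle terms have a
nonnegative sum, because $(H_1^{p-1}-H_2^{p-1})(H_1-H_2)\ge0$. H\"older's
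inequality then yields
\[
\int_Uw^2\eta^p(H_1^p+H_2^p)\,d\mu\le C\delta^{-p}\int_Uw^2g_\psi^p\,d\mu
\le C\delta^{-p}\eps.
\]
Since $w\le3$ and $g_{\eta w^3}\le3\eta w^2(H_1+H_2)+w^3g_\psi$ in $U$, the
function $\eta w^3\in\Np_0(V)$ has energy at most $C\delta^{-p}\eps$. The
Poincar\'e inequality for $\Np_0(V)$ \cite[Corollary~5.54]{BBbook} gives
\[
\int_V(1-\psi)^pw^{3p}\,d\mu\le C\delta^{-p}\eps,
\]
with $C$ independent of $\eps$. Letting $\eps\to0$ shows that $w=0$ a.e.
\end{proof}

\begin{lem}\label{lem-bdy}
Let $f$ be bounded and assume that $X\setm V$ is not thin at $z\in\bp V$. If
$f\le a$ q.e.\ on $U\cap\bp V$ for some $U\ni z$, then
\[
\finelimsup_{V\ni y\to z}\uQ f(y)\le a.
\]
\end{lem}

\begin{proof}
We may assume that $a=0$ and $f\le1$. Choose $W\pSubset U$ containing $z$, and
$\eta\in\Np_0(U)$ with $\chi_W\le\eta\le1$. Let $h$ solve the
$\K_{-\infty,1-\eta}(V)$-problem, and extend it by $1-\eta$ outside $V$. We
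may assume that $0\le h\le1$. Since $1-h\in\Np(X)$ is finely continuous q.e.,
we have $h\in\UUt_f$, and so $\uQ f\le h$ q.e.\ in $V$.

Let $0\le\varphi\in\Np_0(W)$. As $h=0$ on $W\setm V$, we have
$\min\{\varphi,h\}\in\Np_0(V\cap W)$, and therefore
\[
\int_Wg_h^p\,d\mu\le\int_Wg_{(h-\varphi)_+}^p\,d\mu\le\int_Wg_{h-\varphi}^p\,d\mu.
\]
Thus $h$ is a fine subminimizer in $W$, and $h^*(z)=h_*(z)$ by
Theorem~\ref{thm-conv}. Every fine neighbourhood of $z$ meets $W\setm V$ in a
set which is not thin at $z$, and hence has positive capacity. So $h_*(z)=0$,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-res}]
By Corollary~\ref{cor-bdd}, $\lQ f\le\uQ f$ are bounded and finely
$p$-harmonic. Lemma~\ref{lem-bdy}, applied to $f$ and $-f$, shows that both
satisfy \eqref{eq-bv} at every $z$ at which $f$ is finely continuous and
$X\setm V$ is not thin. If $f$ is finely continuous q.e., then by (F2) this
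covers q.e.\ $z\in\bp V$. By Theorem~\ref{thm-comp}, two bounded finely
$p$-harmonic functions with these boundary limits agree q.e., and hence
everywhere. This proves existence, uniqueness and the equality of the eight
solutions.

Conversely, assume that \eqref{eq-bv} holds outside a set $Z$ with $C_p(Z)=0$.
Given $z\in\bp V\setm Z$ and $\eps>0$, there is $U\ni z$ with $|h-f(z)|<\eps$
in $U\cap V$. Then $|f-f(z)|\le\eps$ on $(U\setm Z)\cap\bp V$. Since
$U\setm Z$ is finely open, $f$ is finely continuous at $z$.
\end{proof}

\section{Counterexamples for unbounded boundary values}\label{sect-ex}

\emph{In this section $k\ge5$, $r_k=2^{-k^2}$ and $\rho_k=2^{-k}r_k$.}

\medskip

The first three examples use the same set in unweighted $\R^n$, $1<p<n$. Let
$\beta=(n-p)/(p-1)$, $x_k=r_ke_1$, $K_k=\overline{B(x_k,\rho_k)}$ and
\[
V=B(0,1)\setm\bigcup_k(K_k\cup(-K_k)).
\]
The Wiener integral of the complement at $0$ is at most
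$C\sum(\rho_k/r_k)^\beta<\infty$. So $V$ is finely open, and $\bp V$ consists
of the unit sphere and the spheres $\pm\partial K_k$.

Let $\phi_k$ be the continuous function which is $1$ on $K_k$, is $0$ outside
$B(x_k,r_k/2)$, and has the $p$-harmonic form $a+b|y-x_k|^{-\beta}$ in
$\Omega_k=B(x_k,r_k/2)\setm K_k$. Then $\phi_k\ge c$ on $B(x_k,4\rho_k)$, and
\[
\phi_k\ge c2^{-k\beta}\quad\text{on }A_k=\{y:r_k/8<|y-x_k|<r_k/4\}.
\]
No union of infinitely many $A_k$ is thin at $0$. Put $M_k=k2^{k\beta}$. Since
$\|\phi_k\|_{\Np}\le C\rho_k^{(n-p)/p}$, the series $F=\sum_kM_k\phi_k$
converges in $\Np(\R^n)$.

\begin{example}\label{ex-odd}
For $f(y)=F(y)-F(-y)$ we have
\[
\uS f(0)=\uP f(0)=-\infty,\qquad\uQ f(0)=\uR f(0)=\lP f(0)=\infty.
\]
To see this, let $h$ solve the $\K_{-\infty,f}(V)$-problem, chosen
$p$-harmonic in the open set $V\setm\{0\}$. By uniqueness, $h$ is odd in
$y_1$, and so $h\ge0$ for $y_1>0$ by the comparison principle. All points of
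$\bp V$ are regular and $f$ is continuous at them, so $h\in\UU_f$. Comparison
in $\Omega_k$ gives $h\ge M_k\phi_k\ge ck$ on $A_k$. Hence $h^*(0)=\infty$ and
$h_*(0)=-\infty$. The claims follow from $h\in\UU_f$, (P3) and symmetry.
\end{example}

\begin{example}\label{ex-energy}
Let $f(y)=-|y|^{-\beta}$, which is continuous on $\bp V$. Then $\uQ f$ is
finite q.e., but it is not a fine minimizer in $V$, and $\lQ f\equiv-\infty$.

Indeed, by (F6) each lower bounded $u\in\UU_f$ satisfies
$u\ge\max\{-|y|^{-\beta},\inf u\}$ q.e. So $-|y|^{-\beta}\le\uQ f\le0$ in
$V\setm\{0\}$, by (P2). On the other hand, $-(2r_k)^{-\beta}\phi_k\in\UU_f$.
Let $W$ be $B(0,\frac12)$ with the closed balls
$\pm\overline{B(x_k,2\rho_k)}$ removed. Then $W\pSubset V$, and $W$ contains
the congruent convex sets
\[
\Gamma_k=x_k+3\rho_ke_2+\{y:|y_1|<y_2,\ |y|<\tfrac14\}.
\]
If some $v\in\Np(W)$ satisfied $v\le\uQ f$ a.e., then the Sobolev embedding on
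$\Gamma_k$ would give
\[
C\|v\|_{\Np(W)}\ge\|v\|_{L^{np/(n-p)}(\Gamma_k)}
\ge cr_k^{-\beta}\rho_k^{(n-p)/p}\to\infty.
\]
Thus $\uQ f\notin\Nfl(V)$, and by (P1) the lower classes are empty.
\end{example}

\begin{example}\label{ex-jump}
For $p=2$ there is $f\ge0$ such that $\uQ f=0$ in $V\setm\{0\}$, while
$\uQ f(0)=\infty$. In particular, $(\uQ f)^*\ne\uQ f$.

Take a probability measure of finite Newtonian energy on a compact subset of
$\partial K_k$ of zero area. Its rotations about $x_k$ form a continuous
family in the dual of $W^{1,2}(\Omega_k)$, whose average is the normalized
surface measure $\sigma_k$. So some finite convex combination $\nu_k$ of them
is within distance $1$ of $\sigma_k$ in this dual. The support $Z_k$ of
$\nu_k$ has zero area. Let $f=\sum_kM_k\chi_{Z_k}$.

The Sobolev functions
\[
\sum_{k\le m}M_k\phi_k\,(1-j\dist(\,\cdot\,,Z_k))_++\sum_{k>m}M_k\phi_k
\]
majorize $f$. Since each $Z_k$ has zero harmonic measure, their Dirichlet
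solutions tend to $0$ in $V\setm\{0\}$ as first $j\to\infty$ and then
$m\to\infty$. Hence $\uQ f=0$ there.

Next let $u\in\UUt_f$. Replacing $u$ by $u^V\le u$, we may assume that $u$ is
nonnegative and harmonic in $V\setm\{0\}$. Its trace on $\partial K_k$ is
given q.e.\ by its fine limits, so for large $k$,
\[
\int u\,d\sigma_k\ge\int u\,d\nu_k-\|u\|_{N^{1,2}(V)}\ge\tfrac12M_k.
\]
The spherical means of $u$ about $x_k$ therefore majorize $\frac12M_k\phi_k$
in $\Omega_k$. By Harnack's inequality, $u\ge ck$ on $A_k$. Thus
$u^*(0)=\infty$.
\end{example}

Example~\ref{ex-odd} separates $\uS f$ and $\uP f$ from $\uQ f$ and $\uR f$.
Our final example separates the two remaining pairs. It uses a non-Euclidean
space, and we leave open whether the same can happen in unweighted $\R^n$.

\begin{example}\label{ex-tree}
For $p=2$ there are $X$, $V$, $x\in V$ and a real-valued $f$ with
\[
\uS f(x)=\uQ f(x)=0\quad\text{and}\quad\uP f(x)=\uR f(x)=\infty.
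\]

\emph{The space.}
Let $T$ be the tree obtained from the line $\R$, with coordinate $t$, by
attaching open half-lines $T_0$ and $T_1$, with coordinate $s>0$, at $t=0$ and
$t=-1$, respectively. Equip $X=T\times\R^7$ with the product measure and the
\emph{sum} of the two metrics. Since $X$ consists of two half-spaces glued to
$\R^8$ along hyperplanes, it satisfies our standing assumptions
\cite[Theorem~6.15]{HK}. Let $u'$ denote the derivative along $T$. Then
$g_u\ge|u'|$ a.e., and $g_u=\max\{|u'|,|\nabla_yu|\}$ a.e.\ for locally
Lipschitz $u$.

\emph{The set and the data.}
Let $x=(0,0)$ and $e=(-1,0)$. These points lie on the axis
$\ell=\R\times\{0\}$, which has capacity zero. With $y_k=r_ke_1\in\R^7$ and
$D_k=B(y_k,\rho_k)$, put
\begin{gather*}
I_k=(-2,1)\times D_k,\qquad J_k=\{s\in T_1:s<r_k\}\times B(y_k,r_k/2),\\
O=B(x,\tfrac12)\setm\bigcup_k(\R\times\overline{2D_k}),\qquad
V=O\cup\bigcup_k(I_k\cup J_k).
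\end{gather*}
The set $V\setm\ell$ is open. The union of the removed cylinders is thin at
each point of $\ell$, since $\sum(\rho_k/r_k)^5<\infty$. Thus $V$ is finely
open. Also $e\in\bp V$, as $\bigcup_kJ_k$ is not thin at $e$.

Let $L_k=\rho_k^{-3}$ and define $h=L_kt$ in $I_k$, $h=-L_k$ in $J_k$ and
$h=0$ in $O$. Then $h$ is locally Lipschitz in $V\setm\ell$ and extends
continuously to $\overline V\setm\ell$. It belongs to $N^{1,2}(V)$, since
$\sum L_k^2(\rho_k^7+r_k^8)<\infty$. For $\varphi\in N^{1,2}_0(V)$ we have
$\int_{I_k}\varphi'\,d\mu=0$, and hence
\[
\int_Vg_{h+\varphi}^2\,d\mu\ge\sum_k\int_{I_k}(L_k+\varphi')^2\,d\mu
\ge\int_Vg_h^2\,d\mu.
\]
Let $f=h$ on $\bp V\setm\ell$ and $f=0$ on $\bp V\cap\ell$. By (P3),
$\uS f(x)=\uQ f(x)=0$.

Now let $u=u_*\in\UU_f$. Then $u$ is superharmonic and $u\ge h$ in
$V\setm\ell$. We show in three steps that the boundary condition at $e$ forces
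$u_*(x)=\infty$. Throughout, $k$ is large.

\emph{Step 1.}
By \eqref{eq-upper}, the set $\{u<-1\}$ has density zero at $e$. So $u\ge-1$
on half of a ball of radius $cr_k$ at the centre of $J_k$. The function
$u+L_k(1+\rho_k)$ is nonnegative in the open set
$J_k\cup(\{|t+1|<\rho_k\}\times D_k)$. In this set, the centre of $J_k$ can be
joined to each point of $\Delta_k=\{-1\}\times\frac12\overline{D_k}$ by a
Harnack chain of at most $Ck$ balls. The weak Harnack inequality
\cite[Chapter~8]{BBbook} gives
\[
u+L_k(1+\rho_k)\ge C^{-k}(L_k-1)\ge2L_k\rho_k\quad\text{on }\Delta_k.
\]
That is, $u\ge h+L_k\rho_k$ on $\Delta_k$.

\emph{Step 2.}
Let $a=L_k\rho_k/16$, $b_1=\rho_k/2-|y-y_k|$ and $b_2=(\rho_k/4-|y-y_k|)_+$.
On the open set $\Omega=((-1,1)\cup\{s\in T_0:s<\rho_k\})\times\frac12D_k$,
define
\[
v(t,y)=L_kt+\tfrac12L_kb_1t_-+ab_2(1-|t|),\qquad v(s,y)=a(b_2-s)_+.
\]
Then $v$ is Lipschitz and $|\nabla_yv|\le|v'|$ a.e., so $g_v=|v'|$. For fixed
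$y$, it is convex on each of the three edges, and the sum of its outgoing
slopes at $0$ is
\[
\tfrac12L_kb_1-2ab_2-a\chi_{\{b_2>0\}}\ge0.
\]
For $0\le\varphi\in N^{1,2}_0(\Omega)$ we thus have
$\int v'\varphi'\,d\mu\le0$, and so
\[
\int_\Omega g_{v-\varphi}^2\,d\mu\ge\int_\Omega(v'-\varphi')^2\,d\mu
\ge\int_\Omega g_v^2\,d\mu.
\]
Hence $v$ is a subminimizer. Since $v=h$ on $\partial\Omega\setm\Delta_k$ and
$v\le h+L_k\rho_k$ on $\Delta_k$, Step~1 and (F6) give $u\ge v$ in $\Omega$.
In particular, $u\ge a\rho_k/8=1/(128\rho_k)$ at the points of
$T_0\times\R^7$ where $s+|y-y_k|<\rho_k/8$.

\emph{Step 3.}
As $u\ge0$ in $O$, a second Harnack chain of at most $Ck$ balls, now in
$O\cap(T_0\times\R^7)$, shows that $u\ge C^{-k}/\rho_k$ on the ball of radius
$r_k/2$ centred at $(s,y)=(r_k,y_k)$. These bounds tend to $\infty$, and no
infinite union of these balls is thin at $x$. Thus $u^*(x)=\infty$. Since
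$u_*(x)\ge0$, Theorem~\ref{thm-conv} gives $u_*(x)=\infty$, and so
$\uP f(x)=\uR f(x)=\infty$.
\end{example}

\end{document}
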